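\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{qu}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\KM}{\mathrm K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\w}{w}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Arn}{Arn}
\DeclareMathOperator{\Conf}{Conf}
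\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\SL}{\mathbf{SL}}

\title[Higher writhes and finite type invariants]{Higher writhes and finite type invariants of rational space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an infinite sequence $\w_5,\w_9,\w_{13},\dots$ of algebraic isotopy invariants of smooth rational curves in $\pp^3$ over a field of characteristic zero. They take values in rational Milnor K-theory and are given by a closed formula in the nodes of a plane projection. They are independent, and unlike the arithmetic writhe they are non-trivial over $\C$. Already $\w_5$ determines a very general curve of degree at least five up to countably many projective equivalence classes. For long curves, the algebraic version of long knots, we determine all invariants of this kind in a stable range. The result is an analogue of Kontsevich's theorem on Vassiliev invariants: the invariants correspond exactly to combinatorial weight systems.
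\end{abstract}
\maketitle

\section{Introduction}
Smooth curves in $\pp^3$ play the role of knots in algebraic geometry. Agostini and Kummer \cite{AK} made this precise over an arbitrary field. They call two embeddings \emph{algebraically isotopic} if they are joined by a chain of families of embeddings over $\A^1$. Refining Viro's encomplexed writhe \cite{Vi}, they constructed an isotopy invariant, the \emph{arithmetic writhe}, which consists of a Grothendieck--Witt class and a determinant. They showed that it classifies rational quartics, and they raised the question of complete invariants in higher degree.

The writhe is a sum over the single crossings of a diagram, so it has order one. In classical knot theory the interesting invariants have higher order. These are the finite type invariants of Vassiliev \cite{Va90}, and by a theorem of Kontsevich \cite{Ko,BN} they are classified by weight systems. Our aim is to develop a theory of this kind for algebraic isotopy.

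The invariants will take values in the graded ring $\KM_*(K)=K^M_*(K)\otimes\Q$ of a field $K$ of characteristic zero. We write $\{x\}\in\KM_1(K)$ for the class of $x\in K^\times$. Let $\psi=(1:x:y:z)\colon\pp^1\hookrightarrow\pp^3$ be an embedding of degree $d$, and suppose that the projection $\gamma=(x,y)$ has as image a plane curve $\{f=0\}$ with $N=\binom{d-1}{2}$ nodes. Over an extension of $K$, let $a_i,b_i$ be the two preimages of the $i$-th node, and put
\[ u_i=z(a_i)-z(b_i),\qquad h_i=D^2f\big(\gamma'(a_i),\gamma'(b_i)\big), \]
where $D^2f$ is the Hessian at the node. We define
\begin{equation}\label{eq:q}
q_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}\quad(i\ne j),\qquad q_{ii}=\frac{u_i^d}{(a_i-b_i)^2\,h_i},
\end{equation}
and we let $\alpha$ be the symmetric $N\times N$ matrix with entries $\{q_{ij}\}$.

\begin{mainthm}\label{A}
Let $d\geq5$, and let $m\geq5$ with $m\equiv1\pmod 4$. To every embedding $\psi\colon\pp^1\hookrightarrow\pp^3$ of degree $d$ over $K$ one can attach a class $\w_m(\psi)\in\KM_m(K)$ which is invariant under algebraic isotopies and under projective transformations of $\pp^1$ and $\pp^3$, and which satisfies
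\[ \w_m(\psi)=\tr(\alpha^m) \]
whenever the projection is nodal.
\end{mainthm}

We call the classes $\w_m$ the \emph{higher writhes}. The next result shows that, as $d$ grows, they satisfy no relations other than anticommutativity. We call $\psi$ \emph{very general} if its coefficients are algebraically independent over $\Q$.

\begin{mainthm}\label{B}
Let $5\leq m_1<\dots<m_p$ be congruent to $1$ modulo $4$, and let $\psi$ be very general of degree $d\geq2+\sum_j(m_j+1)/2$. Then $\w_{m_1}(\psi)\cdots\w_{m_p}(\psi)\neq0$.
\end{mainthm}

Over $\C$ the arithmetic writhe of a rational curve depends only on its degree. The first higher writhe, in contrast, detects all $4d-15$ moduli.

\begin{mainthm}\label{C}
Let $\psi\colon\pp^1\hookrightarrow\pp^3$ be a very general embedding of degree $d\geq5$ over $\C$. Up to projective transformations of $\pp^1$ and $\pp^3$, only countably many embeddings $\psi'$ of degree $d$ satisfy $\w_5(\psi')=\w_5(\psi)$.
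\end{mainthm}

In the second half of the paper we turn to the problem of finding all invariants. By an \emph{invariant of degree $n$} we mean a class in $\KM_n$ which is unramified on the space of embeddings, see Section \ref{sec:unramified}. The higher writhes are of this form. We solve the problem for \emph{long curves}. These are the embeddings
\[ t\mapsto(1:x(t):y(t):z(t)) \]
where $x$ and $y$ are monic polynomials of degrees $d$ and $d-1$, and $\deg z\leq d-2$. They meet the plane at infinity in one fixed point, with a fixed tangent line.

Residues along the locus of singular curves take the place of crossing changes and lead to a notion of \emph{order}. A \emph{weight system of order $k$} is an element of Arnold's algebra on the endpoints of $k$ chords which satisfies three explicit linear conditions, see Definition \ref{def:ws}. These form a finite-dimensional graded $\Q$-vector space $\cW_k$.

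\begin{mainthm}\label{D}
Let $d\geq2n+7$. Every invariant of degree $n$ of long curves of degree $d$ over $K$ has order at most $n$. For each $k$, the invariants of order at most $k$, modulo those of order at most $k-1$, are naturally isomorphic to the degree $n$ part of $\cW_k\otimes\KM_*(K)$.
\end{mainthm}

The proof gives a formula for every invariant. For example,
\[ \sum_{i<j<l}\{u_i\}\{u_j\}\{u_l\}\{q_{ij}\}\{q_{jl}\}\{q_{li}\} \]
is an invariant of long curves of degree six and order three. Such sums resemble the Gauss diagram formulas of Polyak and Viro \cite{PV}. Here, however, no correction terms and no transcendental integral are needed. The second Reidemeister move is taken care of by the relation $\{u\}^2=0$, and the third by the Steinberg relation.

There are several earlier approaches to knot invariants in this setting. Besides \cite{AK}, there is the quadratic linking degree of Lemari\'e-Rieusset \cite{LR}. Wendt and Wittich \cite{WW} attach an Alexander sheaf to an embedding $\A^1\hookrightarrow\A^3$, and Frolov and Dorofeev \cite{FD} show that it vanishes over $\C$. Their proof also uses that the symbols $\{u_i\}$ anticommute and have square zero. Fedorov \cite{Fe} distinguishes embeddings of non-rational affine curves by a higher Chow class with a residue at a single crossing. In response to a problem of Arnold, Vassiliev \cite{Va24} computed cohomology groups of low degree of spaces of complex polynomial knots. Those classes are evaluated on families, whereas ours are evaluated on a single curve.

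We also borrow ideas from elsewhere. The numbers \eqref{eq:q} are leading terms of the multiplicative periods of a smoothing of the plane curve, compare \cite{MD}. Taking traces was suggested by the formula for the Alexander polynomial in \cite{BD}, and the degrees $m\equiv1\pmod4$ are familiar from the canonical forms of symmetric matrices \cite{Br}. The passage from a differential form to Theorem \ref{C} follows Mumford \cite{Mu}.

Our results have some limits. We work in genus zero, in characteristic zero and with rational coefficients. In particular the higher writhes vanish over number fields, and we say nothing new about invariants in the Witt ring. The classification in Theorem \ref{D} is proved only for long curves.

Section \ref{sec:prelim} contains what we need on unramified classes and on plane projections. We prove Theorem \ref{A} in Section \ref{sec:writhes}, Theorems \ref{B} and \ref{C} in Section \ref{sec:general}, and Theorem \ref{D} in Section \ref{sec:long}.

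\section{Notation and conventions}
All fields have characteristic zero. The ring $\KM_*(F)=K^M_*(F)\otimes\Q$ is graded commutative, and $\{-1\}=0$. If $x,y,z\in F^\times$ and $x+y+z=0$, then the Steinberg relation gives
\begin{equation}\label{eq:arnold}
\{x\}\{y\}+\{y\}\{z\}+\{z\}\{x\}=\{-x/z\}\{-y/z\}=0 .
\end{equation}
Let $V$ be the space of binary forms of degree $d$, and let $\cE_d\subset V^4$ be the open set of tuples $\psi=(s_0,\dots,s_3)$ that have no common zero and define an embedding. The \emph{projection} of $\psi$ is $\varphi=(s_0,s_1,s_2)$. It is \emph{nodal} if it parametrizes a plane curve of degree $d$ with $N$ ordinary nodes. We write $\cP_d$ for the affine space of triples $(x,y,z)$ of polynomials as in the definition of long curves, and $\cL_d\subset\cP_d$ for the open set of embeddings. The standard basis of $\Q^N$ is $e_1,\dots,e_N$.

\section{Residues and plane projections}\label{sec:prelim}
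\subsection{Unramified classes}\label{sec:unramified}
We use the following standard facts, for which we refer to \cite{Mi,BT,Ro}.
\begin{enumerate}[(K1)]
\item For a field extension $F'/F$ the map $\KM_*(F)\to\KM_*(F')$ is injective. If the extension is finite Galois, the image consists of the invariant elements.
\item Let $v$ be a discrete valuation on $F$ with uniformizer $\pi$ and residue field $\kappa$. Adjoin to $\KM_*(\kappa)$ an exterior generator $\varpi$ of degree one. There is a ring homomorphism
\[ \KM_*(F)\to\KM_*(\kappa)[\varpi],\qquad c\mapsto\spe(c)+\varpi\,\partial(c), \]
which sends $\{\pi^rx\}$ to $r\varpi+\{\bar x\}$ for every unit $x$. The \emph{residue} $\partial(c)$ does not depend on $\pi$. In an extension of discretely valued fields it is multiplied by the ramification index.
\item For a smooth $K$-variety $X$, let $A^n(X)\subset\KM_n(K(X))$ be the group of \emph{unramified} classes, those with zero residue along all prime divisors. The ring $A^*(X)$ is compatible with field extensions and contravariant for all morphisms of smooth varieties, and symbols of units pull back in the obvious way. Pullback along an affine bundle is an isomorphism.
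\item Let $D\subset X$ be a normal crossing divisor and $c\in A^n(X\setminus D)$. On the smooth scheme $D^{(k)}$ of points of $X$ together with $k$ distinct ordered branches of $D$, there is an iterated residue $\partial^kc$. It is alternating in the branches. Its residue along a divisor cut out by one further branch is $\partial^{k+1}c$, and it has no other residues.
\end{enumerate}
Fact (K4) is the identity $\partial\circ\partial=0$ in Rost's complex, applied on an \'etale cover. By (K3), a class $c\in A^n(X)$ has a value $c(x)\in\KM_n(F)$ at every point $x\in X(F)$, and this value is constant along morphisms $\A^1_F\to X$. An algebraic isotopy is given by forms with coefficients in a polynomial ring, hence by a morphism $\A^1_F\to\cE_d$. So every element of $A^n(\cE_d)$ is an isotopy invariant. Likewise, every element of $A^n(\cL_d)$ is invariant under isotopies of long curves.

\subsection{Reidemeister moves}\label{sec:walls}
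The following lemma is classical, compare \cite{DH}.

\begin{lem}\label{lem:walls}
Consider either the family of all $\varphi\in V^3$ with $d\geq5$, or the family of projections of elements of $\cP_d$ with $d\geq9$. The general member is nodal. Outside a subset of codimension two, $\varphi$ is base point free and birational, and its image has only nodes, ordinary cusps, ordinary tacnodes and ordinary triple points. In the second family we may also assume that at most one singular point is not a node.
\end{lem}
\begin{proof}
In the second family the map is unramified at $t=\infty$, and no other point has the same image, so we only look at $\A^1$. The restriction of $\varphi$ can be prescribed freely on any subscheme of length at most $6$ in the first family, and at most $8$ in the second. So each of the following loci has codimension at least the number of conditions minus the number of points.
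\begin{center}
\begin{tabular}{lcc}
 & conditions & points\\
a base point & 3 & 1\\
a ramification point that is not an ordinary cusp & 3 & 1\\
a ramification point and another point with the same image & 4 & 2\\
two unramified branches with intersection number at least $3$ & 4 & 2\\
three branches through a point, two of them tangent & 5 & 3\\
four points with the same image & 6 & 4
\end{tabular}
\end{center}
Maps that are not birational fall under the fourth row. Cusps, tacnodes and triple points each occur in codimension one, and each is a condition on a subscheme of length at most $4$. In the second family two of them therefore occur in codimension two.
\end{proof}

We fix notation for the computation of residues. Take a prime divisor of $\cE_d$ or $\cL_d$. The projection of its generic point is as in Lemma \ref{lem:walls}. Let $\cO$ be the valuation ring in a finite extension of the completed function field, large enough that all $a_i,b_i$ are defined over it. By (K1) and (K2), the vanishing of a residue can be tested there. We write $v$ for the valuation and a bar for reduction. We write $x\approx y$ if $x/y$ is a unit with reduction $1$.

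Choose the coordinate $t$ on $\pp^1$ and the affine chart of $\pp^2$ such that the singular points of the special fiber and their preimages are finite. For long curves the given coordinates have this property. Scale $f$ to be primitive over $\cO$. Then $\bar f$ is the equation of the special fiber.

Consider a point of the special fiber all of whose branches are unramified. Each branch extends to a smooth formal curve $\{g_r=0\}$ over $\cO$, and locally $f=U\prod_rg_r$ with a unit $U$. By Weierstrass preparation, two transversal branches meet in one node of the generic fiber, and two simply tangent branches meet in two. At an ordinary cusp the equations $(\gamma(a)-\gamma(b))/(a-b)=0$ have invertible Jacobian with respect to $a+b$ and $ab$, so exactly one node specializes to it. Since $\bar\psi$ is an embedding, $u_i$ is a unit whenever $\bar a_i\neq\bar b_i$. Apart from nodes that remain nodes, we thus have three cases. In each of them we renumber the nodes involved.
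\begin{enumerate}[(R1)]
\item \emph{Cusp.} There is one node, and $\bar a_1=\bar b_1$.
\item \emph{Tacnode.} There are two nodes, with $\bar a_1=\bar a_2$, $\bar b_1=\bar b_2$ and $\bar u_1=\bar u_2\ne0$.
\item \emph{Triple point.} We index branches and nodes by $\Z/3$, with $a_i$ on branch $i$ and $b_i$ on branch $i+1$. The $\bar u_i$ are non-zero and their sum is zero.
\end{enumerate}
In case (R3) put $\delta_i=a_i-b_{i-1}$. For $r\neq s$ let $c_{rs}$ be the derivative of $g_r\circ\gamma$ at $a_s$, which is a unit. The function $g_{i-1}\circ\gamma$ vanishes at $b_{i-1}$ and at $a_{i+1}$, and it takes the same value at $a_i$ and $b_i$. Hence
\begin{equation}\label{eq:triangle}
g_{i-1}(\gamma(a_i))\approx c_{i-1,i}\,\delta_i\approx-c_{i-1,i+1}\,\delta_{i+1}.
\end{equation}
In particular $\delta_1,\delta_2,\delta_3$ have the same valuation.

\section{The higher writhes}\label{sec:writhes}
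Throughout this section $d\geq5$, $m\geq5$ and $m\equiv1\pmod4$. Let $A$ be a symmetric matrix whose entries have degree one in a graded commutative $\Q$-algebra. Reversing and rotating products shows that
\begin{equation}\label{eq:signs}
(A^r)^t=(-1)^{r(r-1)/2}A^r,\qquad \tr(A^{2r})=0\qquad(r\geq1).
\end{equation}

\begin{lem}\label{lem:matrix}
Let $e$ be a rational vector, and assume one of the following.
\begin{enumerate}[(a)]
\item $Ae=ce$ for an element $c$ of degree one.
\item $e=e_1+e_2+e_3$ and $Ae=D_1e_1+D_2e_2+D_3e_3$, where $D_1D_2+D_2D_3+D_3D_1=0$.
\end{enumerate}
Then $e^tA^{m-1}e=0$.
\end{lem}
\begin{proof}
In case (a) we have $A^2e=-c^2e=0$. In case (b) put $S=D_1+D_2+D_3$. The relation gives $3D_iD_j=(D_i-D_j)S$ for all $i,j\leq3$. By \eqref{eq:signs} the matrices $M=A^{m-3}$ and $A^{m-2}$ are antisymmetric, and the entries of $M$ are central. Therefore
\[ e^tA^{m-1}e=\sum_{i,j\leq3}M_{ij}D_iD_j=\frac23\sum_{i,j\leq3}D_iM_{ij}\,S=\frac23\,(e^tA^{m-2}e)\,S=0.\qedhere \]
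\end{proof}

\begin{lem}\label{lem:choices}
Let $\psi\in\cE_d(K)$ have nodal projection. Then $\tr(\alpha^m)$ does not depend on the choices made in \eqref{eq:q} and lies in $\KM_m(K)$. It does not change when $s_3$ is multiplied by a scalar.
\end{lem}
\begin{proof}
Cross-ratios and the tensor $(a-b)^2\,\partial_a\otimes\partial_b$ are invariant under M\"obius transformations, so the $q_{ij}$ do not depend on the coordinate $t$. A change of the affine chart of $\pp^2$ multiplies $z$ by a function $\lambda$ on the plane and $f$ by $\lambda^d$. So it does not change $u_i^d/h_i$.

Rescaling $f$ or $s_3$ replaces $\alpha$ by $\alpha+cI$ with $c$ of degree one. We have $(\alpha+cI)^2=\alpha^2$, so the trace changes by $\tr(\alpha^{m-1})c=0$. Renumbering the nodes and exchanging $a_i$ with $b_i$ conjugate $\alpha$ by a signed permutation matrix. Thus $\tr(\alpha^m)$ is Galois invariant, and (K1) applies.
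\end{proof}

Let $\w_m\in\KM_m(\Q(\cE_d))$ be the class $\tr(\alpha^m)$ of the generic embedding.

\begin{prop}\label{prop:unramified}
The class $\w_m$ is unramified on $\cE_d$.
\end{prop}
\begin{proof}
We use the notation of Section \ref{sec:walls}. Write the image of $\alpha$ under (K2) as $A+\varpi B$, so that $B=(v(q_{ij}))$. Since $m$ is odd,
\[ \partial(\w_m)=m\,\tr(BA^{m-1}). \]
If the nodes $i$ and $j$ specialize to different points, then $q_{ij}$ is a unit. If node $i$ remains a node, then $q_{ii}$ is a unit. So $B$ is a sum of blocks, one for each cusp, tacnode and triple point. We show that each block is a multiple of $ee^t$ for a vector $e$ as in Lemma \ref{lem:matrix}. Its contribution is then a multiple of $e^tA^{m-1}e=0$.

\emph{Cusp.} Take $e=e_1$. For $j\neq1$ we have $q_{1j}\approx1$, so (a) holds.

\emph{Tacnode.} Let $a_1,a_2$ lie on the branch $\{g_1=0\}$. On this branch $g_2\circ\gamma$ is a unit times $(t-a_1)(t-a_2)$. On the other branch $g_1\circ\gamma$ is a unit times $(t-b_1)(t-b_2)$. Since $h_i=U\cdot(g_2\circ\gamma)'(a_i)\cdot(g_1\circ\gamma)'(b_i)$, we get
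\[ h_1\approx h_2\approx C(a_1-a_2)(b_1-b_2) \]
with a unit $C$. Hence $q_{11}\approx q_{22}$ and $v(q_{11})=-v(q_{12})$, so the block is a multiple of $ee^t$ for $e=e_1-e_2$. We also have $q_{1j}\approx q_{2j}$ for $j>2$. Thus $Ae=(A_{11}-A_{12})e$, and (a) holds.

\emph{Triple point.} We apply \eqref{eq:triangle}, first for the index $i$ and then for $i-1$, and obtain
\[ h_i\approx U\,g_{i-1}(\gamma(a_i))\,c_{i,i+1}c_{i+1,i}\approx U\,c_{i-1,i}c_{i,i+1}c_{i+1,i}\,\delta_i\approx C\,\delta_{i-1}. \]
Here $C\approx-Uc_{12}c_{23}c_{31}$ is a unit that does not depend on $i$. With the units $l_i=a_i-b_i$ this gives
\[ q_{ii}\approx\frac{u_i^d}{C\,l_i^2\,\delta_{i-1}},\qquad q_{i,i+1}\approx\pm\frac{l_il_{i+1}}{l_{i-1}\,\delta_{i+1}},\qquad q_{i,i-1}\approx\pm\frac{l_{i-1}l_i}{l_{i+1}\,\delta_i}. \]
All these entries have the same valuation, so the block is a multiple of $ee^t$ for $e=e_1+e_2+e_3$. Moreover
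\[ q_{i1}q_{i2}q_{i3}\approx\pm\frac{u_i^d}{C\delta_1\delta_2\delta_3}\quad(i\leq3),\qquad q_{j1}q_{j2}q_{j3}\approx1\quad(j>3), \]
where the second formula holds because $\bar b_i=\bar a_{i+1}$. So $Ae=\sum_{i\leq3}D_ie_i$ with $D_i=d\{\bar u_i\}+c$, where $c$ does not depend on $i$. Finally
\[ D_1D_2+D_2D_3+D_3D_1=(D_1-D_3)(D_2-D_3)=d^2\{\bar u_1/\bar u_3\}\{\bar u_2/\bar u_3\}=0 \]
by \eqref{eq:arnold}, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{prop:unramified} and (K3), the class $\w_m$ has a value at every embedding, and this value is an isotopy invariant. On an \'etale cover of the locus of nodal projections the $q_{ij}$ are units, so there the value is $\tr(\alpha^m)$. The groups $\SL_4(K)$ and $\SL_2(K)$ are generated by elementary matrices, so they preserve isotopy classes. Invariance under rescaling $s_3$ holds at the generic point of $\mathbb G_m\times\cE_d$ by Lemma \ref{lem:choices}, hence everywhere. This gives invariance under $\GL_4(K)$. Scalars in $\GL_2$ act like scalars in $\GL_4$, and by (K1) we may extend the field. So we also get invariance under $\GL_2(K)$.
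\end{proof}

\section{The very general curve}\label{sec:general}
In this section we work over $\overline\Q$. We use the ring homomorphism $\dlog\colon\KM_*(F)\to\Omega^*_{F/\Q}$ with $\dlog\{x\}=dx/x$.

\subsection{Chains of lines}
\begin{proof}[Proof of Theorem \ref{B}]
By (K1) and (K3) it suffices to find one embedding, over some field, at which the product does not vanish. Write $m_j=2k_j+1$ and $d=d_0+\sum_j(k_j+1)$, so that $d_0\geq2$.

\emph{Step 1: a reducible curve.} Let $C_0\subset\pp^3$ be a smooth rational curve of degree $d_0$. For each $j$ we attach to it a chain of lines $L_0,\dots,L_k$, where $k=k_j$. We suppress the index $j$, and sums over $r$ below run over all chains.

The line $L_0$ is a general line through a general point $P_0\in C_0$. The line $L_r$ joins a general point $P_r\in C_0$ to a general point of $L_{r-1}$. Inductively, no line is coplanar with $C_0$. So the plane spanned by $P_r$ and $L_{r-1}$ contains no earlier component other than $L_{r-1}$. Therefore $L_r$ meets the earlier components only in the two prescribed points, and the union is a nodal curve. We choose general coordinates, so that its projection $Y$ is a nodal plane curve. Since $Y$ has arithmetic genus $N$ and rational components, it has exactly $N$ nodes other than the images of the $P_r$.

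\emph{Step 2: a smoothing.} Let $R$ be the power series ring over $\overline\Q$ in the variables $\varepsilon_0,\dots,\varepsilon_k,\eta_1,\dots,\eta_k$ of all chains, and let $\mathfrak m$ be its maximal ideal. Let the vector of polynomials $s^0(t)$ parametrize $C_0$, with $P_r=[s^0(p_r)]$, and let $[v_r]$ be a general point of $L_r$. Put
\[ \psi(t)=s^0(t)+\sum_r\frac{\varepsilon_rv_r}{t-p_r}. \]
Modulo $\mathfrak m$ this parametrizes $C_0$ in the coordinate $t$, and it parametrizes $L_r$ in the coordinate $\tau_r=(t-p_r)/\varepsilon_r$.

Choose $R$-points of the projected curve whose reductions include more than $d^2$ points on each component of $Y$. Vanishing at these points is a linear system of equations on forms of degree $d$. It has a non-zero solution over the fraction field, and it has corank one modulo $\mathfrak m$. So the solution $f$ is unique up to a scalar, and it can be chosen over $R$ with reduction the equation of $Y$. In particular, the projection of $\psi$ is birational onto a curve of degree $d$. By Hensel's lemma in the coordinates $t$ and $\tau_r$, each of the $N$ nodes from Step 1 lifts to $R$. Thus the projection is nodal.

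Call a node \emph{special} if it comes from a point $L_{r-1}\cap L_r$, and let $g_r\in\Q^N$ be its basis vector. At the other nodes $u_i$ is a unit. At the special nodes the $u_i$ are affine functions of the last coordinates of $v_1,\dots,v_k$, with a matrix that is triangular and invertible modulo $\mathfrak m$. We change these coordinates by elements of $\mathfrak m$ so that the height difference at $L_{r-1}\cap L_r$ becomes $\eta_r$. Now $\psi$ is an embedding over the fraction field of $R$.

\emph{Step 3: the matrix $\alpha$.} Define $f_r\in\Q^N$ to have $i$-th entry $1$ if $a_i$ lies on $L_r$, $-1$ if $b_i$ lies on $L_r$, and $0$ otherwise. The difference of two of the points $a_i,b_i$ is $\varepsilon_r$ times a unit if both lie on $L_r$, and it is a unit otherwise. Also $d/dt=\varepsilon_r^{-1}\,d/d\tau_r$. So, modulo symbols of units of $R$,
\[ \alpha\equiv\sum_r\{\varepsilon_r\}\,f_rf_r^t+d\sum_r\{\eta_r\}\,g_rg_r^t. \]
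We apply $\dlog$, express the result in the basis $\xi_r=d\varepsilon_r/\varepsilon_r$, $\zeta_r=d\eta_r/\eta_r$ of continuous logarithmic differentials, and reduce the coefficients modulo $\mathfrak m$. This kills the symbols of units and leaves the matrix
\begin{equation}\label{eq:tropical}
\alpha_0=\sum_r\xi_r\,f_rf_r^t+d\sum_r\zeta_r\,g_rg_r^t
\end{equation}
over an exterior algebra with $\sum_jm_j$ generators.

A term of $\prod_j\tr(\alpha_0^{m_j})$ is given by an arrangement of all vectors $f_r,g_r$ into $p$ cycles of lengths $m_1,\dots,m_p$. Its coefficient is, up to a sign and a fixed power of $d$, the product of the scalar products of neighbors. The vector $g_r$ has scalar product $\pm1$ with $f_{r-1}$ and $f_r$, and it is orthogonal to all the other vectors. So in a non-zero term each sequence $f_0,g_1,f_1,\dots,g_k,f_k$ occurs consecutively in one cycle. There are $p$ chains and $p$ cycles, so the cycle of length $m_j$ is exactly the $j$-th chain. It closes up with $f_k\cdot f_0=-1$, because the projections of $L_0$ and $L_k$ meet in one node.

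Each cycle can be written in $2m_j$ ways. These contribute with the same sign, since rotations and reflections of a cycle of length $m_j\equiv1\pmod4$ are even permutations. Hence the product is non-zero.
\end{proof}

\subsection{Non-degeneracy of the first higher writhe}
Let $G=\GL_4\times\GL_2$, and consider the $5$-form $\omega=\dlog\w_5$ on $\cE_d$. Its \emph{kernel} at a point is the space of tangent vectors whose contraction with $\omega$ is zero. Theorem \ref{A}, applied over the function field of $G\times\cE_d$, shows that $\omega$ is $G$-invariant and that the vector fields of $G$ lie in its kernel.

\begin{prop}\label{prop:kernel}
Let $d\geq5$. At a general point of $\cE_d$ the kernel of $\omega$ has dimension $19$ and is the tangent space of the $G$-orbit.
\end{prop}
\begin{proof}
\emph{Step 1: the poles of $\omega$.} Let $X$ be the \'etale cover of the locus of nodal projections in $V^4$ on which the points $a_i,b_i$ are labeled. A point of $X$ is an embedding if and only if no $u_i$ vanishes. For $i\neq j$ put
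\[ \mu_{ij}=\dlog q_{ij},\qquad\rho_{ij}=\sum_{l\neq i,j}\mu_{ij}\wedge\mu_{jl}\wedge\mu_{li}. \]
A term of $\tr(\alpha^5)$ with three diagonal entries has two adjacent ones, which are equal, so it vanishes. The terms that contain both $\alpha_{ii}$ and $\alpha_{jj}$ come from the ten rotations and reflections of the cycles $(i,i,j,j,l)$. Thus
\begin{equation}\label{eq:poles}
\omega=-10d^2\sum_{i<j}\dlog u_i\wedge\dlog u_j\wedge\rho_{ij}+\sum_i\dlog u_i\wedge\sigma_i+\sigma,
\end{equation}
where locally on $X$ the forms $\sigma_i$ and $\sigma$ are regular. The form $\rho_{ij}$ depends only on the projection and the two marked nodes. It is not zero: for one chain with $k=2$ and its two special nodes, \eqref{eq:tropical} gives the value $\pm(f_0\cdot f_2)\,\xi_0\xi_1\xi_2$.

\emph{Step 2: the form $\rho_{ij}$.} Let $\Sigma\subset\pp(V^\vee)$ be the secant variety of the rational normal curve. It is a threefold on which $\SL_2$ has an open orbit. The $i$-th node gives the point $x_i\in\Sigma$ defined by the functional $s\mapsto(s/s_0)(a_i)-(s/s_0)(b_i)$. This functional kills $s_0,s_1,s_2$ and takes the value $u_i$ on $s_3$.

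Let $E$ be the vector bundle over an open subset of $\Sigma^2$ whose fiber consists of the forms killed by both points. The locus $\{u_i=u_j=0\}$ is generically \'etale over $E^{\oplus4}$, and $\rho_{ij}$ is a rational form on $E^{\oplus4}$ that is pulled back from the first three summands. By \eqref{eq:poles} it is a constant multiple of the double residue of $\omega$. So it is invariant under permutations of the four summands, and it is therefore pulled back from a rational $3$-form $\rho$ on $\Sigma^2$. For the same reason, the vector fields of $\SL_2$ lie in the kernel of $\rho$. Since $\rho\neq0$ and $\dim\Sigma^2=6$, the kernel of $\rho$ at a general point is exactly the tangent space of the $\SL_2$-orbit. In particular, $\rho$ restricts to a volume form on the tangent space of either factor.

\emph{Step 3: a curve with $d-3$ nodes.} Let $k=d-3\geq2$. By the general position theorem \cite[Chapter III]{ACGH}, a general linear space of dimension $k$ meets $\Sigma$ in points in linearly general position. The variety of such spaces with $k$ independent marked points of $\Sigma$ is irreducible. So we may take a general projection, for which $(x_1,\dots,x_k)$ is a general point of $\Sigma^k$, and choose $s_3$ such that $u_1,\dots,u_k$ vanish and no other $u_i$ does. Call the resulting point $\psi_0\in X$.

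The functions $u_1,\dots,u_k$ are part of a coordinate system at $\psi_0$. Their zero locus $Z$ is \'etale over the $\GL_4$-bundle on $\Sigma^k$ that parametrizes the bases of the space of forms killed by $x_1,\dots,x_k$. In particular, the $G$-orbit of $\psi_0$ has dimension $19$.

Let $T$ be the fiber at $\psi_0$ of the logarithmic tangent bundle along $\{u_1\cdots u_k=0\}$. It contains the vectors $\theta_i=u_i\,\partial/\partial u_i$, and the quotient by their span is the tangent space of $Z$. By \eqref{eq:poles}, $\omega$ defines an alternating form on $T$. Let $\xi$ be in its kernel, and let $(\dot x_1,\dots,\dot x_k)$ be the induced tangent vector of $\Sigma^k$.

Contracting with $\theta_i$ and $\theta_j$ shows that $(\dot x_i,\dot x_j)$ is in the kernel of $\rho$. So it is induced by an element of $\mathfrak{sl}_2$. This element is already determined by $\dot x_i$, so it is the same for all pairs. After subtracting a vector field of $G$ we may thus assume that $\xi=\sum_ic_i\theta_i$. Contracting with $\theta_j$ gives $\sum_{i\neq j}c_i\rho_{ij}=0$ on the tangent space of $\Sigma^k$. Restricting to the $i$-th factor gives $c_i=0$.

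So the kernel of $\omega$ on $T$ is spanned by the vector fields of $G$. As a one-dimensional subgroup of $G$ acts trivially, it has dimension $19$. By semicontinuity, at a general point the kernel has dimension at most $19$ and the orbit has dimension at least $19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $r=4d+4-19=4d-15$. By Rosenlicht's theorem and Proposition \ref{prop:kernel}, there are algebraically independent $G$-invariant rational functions $t_1,\dots,t_r$ on $\cE_d$ whose differentials generically cut out the kernel of $\omega$. Let $F_\psi\subset\C$ be the algebraic closure of the field generated by the $t_i(\psi)$. It is countable and has transcendence degree $r$. The smallest subspace $M\subset\Omega^1_{\C/\Q}$ with $\dlog\w_5(\psi)\in\wedge^5M$ is spanned by the $dt_i(\psi)$.

We claim that every embedding $\psi'$ of degree $d$ is equivalent to one defined over an algebraically closed field $F\subset\C$ of transcendence degree at most $r$. Up to $\GL_4$, it is a point of the Grassmannian of four-dimensional subspaces of $V$, which has dimension $r+3$. If its $\SL_2$-orbit has dimension three, the orbit meets a general intersection of three hyperplanes defined over $\Q$, and the claim follows. Otherwise a translate of the subspace is fixed by the diagonal torus or by the standard unipotent subgroup. Such a subspace is spanned by monomials, so the claim holds again.

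If $\w_5(\psi')=\w_5(\psi)$, then $M$ is contained in the span of $dF$. So the $t_i(\psi)$ are algebraic over $F$, which means $F_\psi\subset F$. Comparing transcendence degrees gives $F=F_\psi$. There are only countably many embeddings over this field.
\end{proof}

\section{Finite type invariants of long curves}\label{sec:long}
We fix $K$, an integer $n\geq1$ and $d\geq2n+7$. The case $n=0$ of Theorem \ref{D} is trivial.

\subsection{Weight systems}
For a finite set $S$ of variables, let $\Conf(S)\subset\A^S$ be the complement of the diagonals. Let $\Arn(S)\subset\KM_*(\Q(S))$ be the subalgebra generated by the symbols $\{p-q\}$ with $p\ne q$ in $S$. This is Arnold's algebra \cite{Ar}.

Fix $p\in S$. By (K3) and (K4), the ring $A^*(\Conf(S))$ is a free module over $A^*(\Conf(S\setminus p))$ with basis $1$ and the $\{p-q\}$. The coefficient of $\{p-q\}$ is the residue along $p=q$. By \eqref{eq:arnold} the same elements span $\Arn(S)$ over $\Arn(S\setminus p)$. Induction gives
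\[ A^*(\Conf(S))=\Arn(S)\otimes\KM_*(K). \]
We write $\partial_{pq}$ and $\spe_{pq}$ for the residue and the specialization with respect to the uniformizer $p-q$. Both are symmetric in $p$ and $q$. The homomorphism $\spe_{pq}$ kills $\{p-q\}$ and identifies the two variables.

\begin{Def}\label{def:ws}
A \emph{weight system of order $k$} is an element $W$ of $\Arn(a_1,b_1,\dots,a_k,b_k)$ with the following properties.
\begin{enumerate}[(W1)]
\item $W$ is invariant under exchanging $a_i$ with $b_i$, and it is alternating under permutations of the \emph{chords} $(a_i,b_i)$.
\item $\partial_{a_1b_1}W=0$.
\item The residue $T(a,b,c)=\partial_{a_1a_2}W$, where $a=a_1=a_2$, $b=b_1$ and $c=b_2$, is invariant under cyclic permutations of $a,b,c$.
\end{enumerate}
It is \emph{reduced} if $k=0$ or $\spe_{a_1b_1}W=0$. We grade the space $\cW_k$ of weight systems by $k$ plus the degree in Arnold's algebra.
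\end{Def}

Condition (W3) plays the role of the four-term relation, and being reduced plays the role of the one-term relation.

\begin{lem}\label{lem:reduce}
Let $W\in\cW_k$ with $k\geq1$. Then $W'=\spe_{a_1b_1}W$ does not involve the variable $a_1=b_1$, and it is a reduced weight system of order $k-1$.
\end{lem}
\begin{proof}
Call the merged variable $p$. We have
\[ \partial_{pa_2}\circ\spe_{a_1b_1}=\spe_{a_2b_1}\circ\,\partial_{a_1a_2}+\spe_{a_2a_1}\circ\,\partial_{b_1a_2}. \]
Indeed, both sides are derivations over the homomorphism that merges $a_1,b_1,a_2$, and they agree on generators. By (W1) and (W3), $T$ is alternating in $a,b,c$, so $\spe_{ab}T=0$. Hence both terms on the right kill $W$. By symmetry, $W'$ has no residue along any diagonal that involves $p$, so it does not depend on $p$.

The conditions (W1)--(W3) pass to $W'$, since operations on disjoint pairs of variables commute. Finally, $\spe_{a_2b_2}W'$ involves neither of the two merged variables, and it changes sign when they are exchanged. So it is zero.
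\end{proof}

\begin{ex}
For odd $k\geq3$ consider the \emph{wheel}
\[ W=\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\,\{q_{\sigma(1)\sigma(2)}\}\{q_{\sigma(2)\sigma(3)}\}\cdots\{q_{\sigma(k)\sigma(1)}\}. \]
It satisfies (W1) and (W2), and it is reduced, because $q_{1j}=1$ when $a_1=b_1$. Put $\lambda_j(p)=\{(p-a_j)/(p-b_j)\}$. Then $T$ is a sum of multiples of
\[ (\lambda_j(a)-\lambda_j(c))(\lambda_l(a)-\lambda_l(b))-(\lambda_j(a)-\lambda_j(b))(\lambda_l(a)-\lambda_l(c)), \]
with coefficients that do not involve $a,b,c$. This expression is alternating in $a,b,c$, so (W3) holds. The iterated residue of $W$ along $b_1=a_2,\dots,b_k=a_1$ is $\pm2k$. So $W$ is a non-zero weight system of degree $2k$. Wheels of odd length also appear in the graph complexes for long embeddings $\R^2\hookrightarrow\R^6$, see \cite{AT}. We do not use this connection.
\end{ex}

\subsection{The weight system of an invariant}
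Let $D=\cP_d\setminus\cL_d$. The restriction of an element of $\cP_d$ can be prescribed freely on any subscheme of $\A^1$ of length at most $2n+6$.

\begin{lem}\label{lem:nc}
The set $D$ is an irreducible hypersurface. Suppose that $\psi\in\cP_d$ has at most $n+2$ singular points, all of them ordinary nodes except for at most one, which is an ordinary cusp or a triple point with independent tangents. Then $D$ has normal crossings at $\psi$, with one branch for each node or cusp and three for a triple point.
\end{lem}
\begin{proof}
The equations $(\psi(a)-\psi(b))/(a-b)=0$ define an affine bundle $\widetilde D$ over $\Sym^2\A^1$ of dimension $\dim\cP_d-1$. It is proper over $\cP_d$, since every member of $\cP_d$ is unramified at $\infty$ and maps no other point to the plane at infinity. Its image is $D$.

Consider a pair $\{a,b\}$ with $\psi(a)=\psi(b)$ and distinct tangents, or an ordinary cusp $a=b$. There the equations have rank two in the directions of $\Sym^2\A^1$, so $\widetilde D\to\cP_d$ is unramified. The conormal vector of the corresponding branch is $\dot\psi\mapsto\nu(\dot\psi(a)-\dot\psi(b))$, where $\nu$ kills $\psi'(a)$ and $\psi'(b)$. For a cusp it is $\dot\psi\mapsto\nu(\dot\psi'(a))$, where $\nu$ kills $\psi''(a)$ and $\psi'''(a)$. At a triple point the three linear forms $\nu$ are independent. By interpolation, all these conormal vectors are independent.
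\end{proof}

For $k\leq n+1$ let
\[ Z_k=\{(\psi,a_1,b_1,\dots,a_k,b_k)\in\cP_d\times\Conf(a_1,\dots,b_k)\mid\psi(a_i)=\psi(b_i)\text{ for all }i\}. \]
This is an affine bundle over the configuration space. We count conditions in its fibers as in Lemma \ref{lem:walls}. One further node occurs in codimension one. A ramification point, two tangent branches, three points with the same image, and two further nodes each occur in codimension at least two. So outside a subset of codimension two, $\psi$ has only $k$ or $k+1$ ordinary nodes, and $Z_k$ is \'etale over $D^{(k)}$.

Thus an invariant $w\in A^n(\cL_d)$ has residues $\partial^kw\in\KM_{n-k}(K(Z_k))$. We say that $w$ has \emph{order at most $k$} if $\partial^{k+1}w=0$. By (K4) this implies that the later residues vanish too. Since $\KM_{-1}=0$, every invariant has order at most $n$.

\begin{prop}\label{prop:symbol}
If $w\in A^n(\cL_d)$ has order at most $k$, where $k\leq n$, then $\partial^kw$ lies in $\cW_k\otimes\KM_*(K)$.
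\end{prop}
\begin{proof}
By (K4) the class $W=\partial^kw$ is unramified on $Z_k$. By (K3) it comes from the configuration space, so it lies in $\Arn(a_1,\dots,b_k)\otimes\KM_*(K)$. Property (W1) follows from (K4).

The affine bundle $Z_k$ extends over the generic point of the divisor $a_1=b_1$, if we divide the first equation by $a_1-b_1$. The general curve over this divisor has $k-1$ nodes and an ordinary cusp. By Lemma \ref{lem:nc} only $k$ branches of $D$ pass through it. So $W$ is unramified there, which is (W2).

The affine bundle $Z_k$ also extends over the generic point of the divisor $a_1=a_2$, with the same equations. The general curve over this divisor has $k-2$ nodes and a triple point $\psi(a)=\psi(b)=\psi(c)$ with independent tangents. By Lemma \ref{lem:nc} and (K4), $\partial_{a_1a_2}W$ is the residue of $w$ along all $k+1$ branches of $D$. A cyclic permutation of $a,b,c$ induces an even permutation of these branches. This gives (W3).
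\end{proof}

\subsection{Integration}
For $W\in\cW_k$ and a long curve with nodal projection, we define the \emph{Gauss sum}
\[ \Gamma_W=\sum_{i_1<\dots<i_k}\{u_{i_1}\}\cdots\{u_{i_k}\}\;W(a_{i_1},b_{i_1},\dots,a_{i_k},b_{i_k}). \]
By (W1), each term depends only on the set of nodes $\{i_1,\dots,i_k\}$. So the sum is Galois invariant, and it defines a class over the function field of $\cL_d$.

\begin{prop}\label{prop:gauss}
If $W\in\cW_k$ is reduced and $k\leq n$, then $\Gamma_W$ is unramified on $\cL_d$. It has order at most $k$, and $\partial^k\Gamma_W=W$.
\end{prop}
\begin{proof}
We use the notation of Section \ref{sec:walls} and apply the homomorphism (K2). If the special fiber of the projection is nodal, then all symbols are symbols of units. Otherwise, by Lemma \ref{lem:walls}, exactly one of (R1)--(R3) occurs, and at a single point.

\emph{Cusp.} Terms without node $1$ involve only units. In the other terms the factor $W$ maps to zero, since $\partial_{a_1b_1}W=0$ and $\spe_{a_1b_1}W=0$.

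\emph{Tacnode.} Terms with at most one of the two nodes involve only units. The other terms contain $\{u_1\}\{u_2\}$, which maps to $\{\bar u_1\}^2=0$.

\emph{Triple point.} Terms with at most one of the three nodes involve only units. Terms with all three map to zero, since \eqref{eq:arnold} implies $\{\bar u_1\}\{\bar u_2\}\{\bar u_3\}=0$. Now fix a set $J$ of $k-2$ other nodes. In the term of $\{i,i+1\}\cup J$, the only difference that is not a unit is $\delta_{i+1}=a_{i+1}-b_i$. So this term has residue
\[ (-1)^k\,v(\delta_{i+1})\,\{\bar u_i\}\{\bar u_{i+1}\}\prod_{j\in J}\{\bar u_j\}\cdot T(\bar a_{i+1},\bar a_i,\bar a_{i+2}), \]
where the remaining variables of $T$ are the endpoints of the nodes in $J$. The factor $v(\delta_{i+1})$ is independent of $i$ by \eqref{eq:triangle}, and the last factor is independent of $i$ by (W3). Hence the sum over $i\in\Z/3$ vanishes by \eqref{eq:arnold}.

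This proves that $\Gamma_W$ is unramified. The variety $Z_k$ is irreducible and contains curves with nodal projection. At its general point, $u_1,\dots,u_k$ are therefore equations for the branches of $D$, and all other entries of the symbols are units. Only the term of $\{1,\dots,k\}$ contributes to $\partial^k$, and it gives $W$. On $Z_{k+1}$ no term has more than $k$ entries that are not units, so $\partial^{k+1}\Gamma_W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Both sides vanish for $k>n$, so let $k\leq n$. By Proposition \ref{prop:symbol}, $\partial^k$ induces an injection from the quotient in question to the degree $n$ part of $\cW_k\otimes\KM_*(K)$. Since we can multiply invariants by constants, it remains to show that each homogeneous $W\in\cW_k$ comes from an invariant of order at most $k$. This is clear for $k=0$.

Let $k\geq1$, let $W'$ be as in Lemma \ref{lem:reduce}, and let $\Delta$ be an equation of $D$. By Proposition \ref{prop:gauss}, the class $\{\Delta\}\,\Gamma_{W'}$ is an invariant. Near a nodal curve, $\Delta$ is a unit times the product of the vanishing $u_i$. So this invariant has order at most $k$, and its weight system is
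\[ W''=\sum_{i=1}^k(-1)^{i-1}\,W'(a_1,b_1,\dots,\widehat{a_i,b_i},\dots,a_k,b_k). \]
Since $W'$ is reduced, we have $\spe_{a_1b_1}W''=W'$. Hence $W-W''$ is a reduced weight system, and
\[ \Gamma_{W-W''}+\{\Delta\}\,\Gamma_{W'} \]
is an invariant of order at most $k$ with weight system $W$.
\end{proof}

\begin{rem}
The determinant of the writhe matrix of \cite{AK} is the Chow form of the secant variety, so on $\cP_d$ it is a constant times a power of $\Delta$. The proof therefore shows that, in the range of Theorem \ref{D}, all invariants of long curves are generated by constants, Gauss sums and the determinant of the arithmetic writhe.
\end{rem}

We close with two problems that our arguments leave open.

\begin{qu}
For $d\geq6$, does $\w_5$ determine a very general rational curve uniquely up to projective equivalence?
\end{qu}

\begin{qu}
What is the analogue of Theorem \ref{D} for the space $\cE_d$ of all rational curves? In particular, is the ring $A^*(\cE_d)$ in the stable range larger than the subring generated by constants, the Chow form and the higher writhes?
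\end{qu}

\end{document}
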